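# Stability of propagating magnetic droplets and the birth of vortex pairs in their cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Precessing solitary waves of the two-dimensional easy-axis Landau–Lifshitz equation are studied rigorously. At every rest frequency $0<\omega<1$, the stationary droplet is unique and continues to slowly propagating droplets that satisfy the Jacobian condition and are orbitally stable. For small $\omega$, the branch is followed to speeds $V$ equal to any fixed multiple of $\omega^2$. It remains stable, but it does not remain nontopological. Its $n$th vortex–antivortex pair is born at the droplet center at the speed $V_n=j_n\omega^2(1-\omega+O(\omega^{3/2}))$, where $j_n$ is the $n$th positive zero of the Bessel function $J_0$. This establishes, at small frequency, the bifurcation into local topological structure that Hoefer and Sommacal suggested.

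## 1. Introduction

In a ferromagnetic film with perpendicular anisotropy, precession can keep a reversed domain from collapsing. The resulting solitary wave is the magnon droplet of Ivanov and Kosevich [1, 2], whose dissipative counterpart has been observed in spin torque nanocontacts [3]. It is called nontopological because the magnetization is nowhere exactly antiparallel to its far-field value. The governing equation has no Galilean symmetry, so it is not evident that a moving droplet is stable, or that it stays nontopological.

Moving droplets were simulated in [4] and expanded at small amplitude in [5]. Hoefer and Sommacal [6] computed a two-parameter family of them, checked a Jacobian stability condition numerically, and postulated existence and stability for $1-\omega-V^2/4>0$. Their scheme failed at certain speeds for small $\omega$, where steep phase gradients formed at the center. They asked whether local topological structure appears there, as it does numerically in isotropic [7] and easy-plane [8] magnets. Bookman and Hoefer [9] later obtained a formal approximation for $|V|\ll\omega\ll1$, a circular wall with phase $-V\omega^{-2}\cos\varphi$, and treated it as nontopological. The rigorous results known to us concern other waves, namely stationary topological solitons [10] and easy-plane traveling waves [11, 12].

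We prove the stability observed in [6] for slow droplets of every frequency. At small frequency we also answer the question raised there. The branch issuing from the stationary droplet acquires one vortex–antivortex pair at each of the speeds

$$V_n(\omega)=j_n\,\omega^2\left(1-\omega+O(\omega^{3/2})\right),\qquad j_1\approx2.405,$$

and stays stable through each transition. These speeds are far below the limit $2\sqrt{1-\omega}$ set by spin waves. The mechanism is interference. Evanescent tails from all parts of the wall reach the center with equal amplitude and with phases $V\omega^{-2}\cos\varphi$, and their average is $J_0(V/\omega^2)$.

Several tools come from elsewhere. Our convexity argument is in the spirit of displacement convexity [13] and of the interpolation of radial densities in [14]. Related uniqueness and slope questions for Schrödinger equations are treated in [15, 16]. The pairing of a high-order interface expansion with a spectral estimate follows [17, 18], the stability argument follows [19], and complex translation of Helmholtz solutions goes back to [20].

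Section 2 introduces the model and treats the stationary droplet. Section 3 states the main theorems and proves the first. Section 4 constructs the low-frequency branch, and Section 5 determines its core. Sections 6 and 7 contain discussion and conclusions. The stability criterion is proved in the Appendix.

## 2. Model Equations and the Stationary Droplet

In the scaling of [6], the magnetization $m(x,t)\in\mathbb S^2$, $x\in\mathbb R^2$, obeys

$$\partial_tm=-m\times(\Delta m+m_3e_3).\tag{1}$$

A solution will mean one with $m-e_3\in C([0,T);H^3)$. Smooth localized data generate such solutions locally in time [21].

Fix an even cutoff $0\le\chi\le1$, equal to one on $[-1,1]$ and supported in $(-2,2)$. With $q=m\cdot(\partial_1m\times\partial_2m)$, the energy, spin number and momentum [22] are

$$\mathcal E=\frac12\int\left(|\nabla m|^2+1-m_3^2\right),\qquad \mathcal N=\int(1-m_3),\qquad \mathcal P=-\lim_{L\to\infty}\int\chi(|x|/L)\,x_2\,q .$$

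Where $m\ne-e_3$, the density $q$ is the curl of $(m_1\nabla m_2-m_2\nabla m_1)/(1+m_3)$, which is integrable near infinity. So the limit exists, and it equals the momentum of [6] if $m$ omits $-e_3$. On maps of degree zero, $\mathcal P$ is translation invariant.

Along a path of maps, $\partial_\tau q=\partial_1[m\cdot(\partial_\tau m\times\partial_2m)]+\partial_2[m\cdot(\partial_1m\times\partial_\tau m)]$. Hence

$$\frac{d\mathcal P}{d\tau}=\int(m\times\partial_1m)\cdot\partial_\tau m,\tag{2}$$

and (1) conserves $\mathcal P$ as well as $\mathcal E$ and $\mathcal N$.

Let $R_\alpha$ denote rotation by $\alpha$ about $e_3$, and $\Pi_m$ the projection onto $m^\perp$. The wave $R_{\omega t}m(x_1-Vt,x_2)$ solves (1) exactly when

$$\mathcal F(m):=-\Pi_m\big(\Delta m+(m_3-\omega)e_3\big)-V\,m\times\partial_1m=0.\tag{3}$$

Here $\mathcal F$ is the $L^2$ gradient of $\mathcal D=\mathcal E-\omega\mathcal N-V\mathcal P$. A *droplet* is a nonconstant solution of (3) with $m-e_3\in H^k$ for all $k$. It is *nontopological* if it omits $-e_3$.

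### 2.1. Alternate forms of the profile equation

Write $m=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, and identify the tangent vector $v_\theta e_\theta+v_\phi e_\phi$ with $v_\theta+iv_\phi$. Put

$$z=\cot(\theta/2)\,e^{-i\phi}=e^Z,\qquad\text{so that}\qquad\cos\theta=\tanh\operatorname{Re}Z,\quad\sin\theta=\operatorname{sech}\operatorname{Re}Z .$$

A variation $\delta Z$ corresponds to the tangent vector $-\sin\theta\,\delta Z$. Away from the poles, substitution gives

$$\mathcal F=\sin\theta\;\mathcal G(Z),\qquad \mathcal G(Z)=\Delta Z-\tanh(\operatorname{Re}Z)\,(\nabla Z\cdot\nabla Z-1)+iV\partial_1Z-\omega .\tag{4}$$

The variable $z$ is regular at $-e_3$, where it vanishes. It satisfies

$$\Delta z+iV\partial_1z-(1+\omega)z=\frac{2\bar z\,\nabla z\cdot\nabla z-2|z|^2z}{1+|z|^2}.\tag{5}$$

The equation for $1/z$ shows that $y=e^{iVx_1/2}/z$ solves $\Delta y=(1-\omega-V^2/4+o(1))y$ at infinity. By comparison, droplets with $1-\omega-V^2/4>0$ decay exponentially.

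### 2.2. Stationary droplet

Let $(r,\varphi)$ be polar coordinates and let $0<\omega<1$. A *stationary droplet* has $V=0$, $\phi=0$ and a radial angle $0<\theta_0<\pi$ with

$$\theta_0''+\theta_0'/r=\sin\theta_0(\cos\theta_0-\omega),\qquad\theta_0'(0)=\theta_0(\infty)=0 .\tag{6}$$

By [23], $\Delta\theta+g(\theta)=0$ has a decaying radial solution with values in $(0,\pi)$ if $g$ is smooth, vanishes at $0$ and $\pi$, passes from negative to positive values at a single simple interior zero, and has $\int_0^\pi g>0$. This applies to (6).

Put $\rho=1-\cos\theta_0$. The quantity $\theta_0'^2+\rho(\rho-2+2\omega)$ decreases strictly to zero. At a critical point of $\theta_0$ we therefore have $\rho>2(1-\omega)$, and so $\theta_0''<0$. It follows that $\theta_0'<0$ for $r>0$. Multiplying (6) by $r^2\theta_0'$ and integrating gives

$$\int\sin^2\theta_0=2\omega\,\mathcal N[\theta_0].\tag{7}$$

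For a radial profile $0<\theta<\pi$ with $\mathcal N[\theta]=2\pi M$, regard $\psi=\cos(\theta/2)$ as a function of the enclosed spin $\mu=\int_0^r(1-\cos\theta)\,r'dr'\in[0,M)$.

**Lemma 1.** *Let $\theta_0$ be a stationary droplet. Every smooth radial $\theta\in H^1$ with $0<\theta<\pi$ and $\mathcal N[\theta]=\mathcal N[\theta_0]$ satisfies*

$$\mathcal E[\theta]\ge\mathcal E[\theta_0]+2\pi\int_0^M(\psi-\psi_0)^2d\mu .$$

*Proof.* Since $d\mu=(1-\psi^2)\,d(r^2)$, we have

$$r^2=\int_0^\mu\frac{d\mu'}{1-\psi(\mu')^2},\qquad\frac{\mathcal E}{2\pi}=4\int_0^M\!\!\int_0^\mu\frac{\psi'(\mu)^2}{1-\psi(\mu')^2}\,d\mu'd\mu+\int_0^M\psi^2d\mu .\tag{8}$$

The function $p^2/y$ is jointly convex and nonincreasing in $y>0$, and $1-\psi^2$ is concave. So the double integral is a convex functional of $\psi$.

Suppose first that $\theta=\theta_0$ for large $r$. Then $\psi=\psi_0$ near $\mu=M$. Through (8), $\psi_0+t(\psi-\psi_0)$ defines a profile $\theta_t$ with the same $\mathcal N$. For large $r$ it equals $\theta_0(\sqrt{r^2+k(t)})$, with $k$ smooth. Thus $t\mapsto\theta_t$ is differentiable in $H^1$, and at $t=0$ equation (6) gives $\frac{d}{dt}\mathcal E=\omega\frac{d}{dt}\mathcal N=0$. The function $\mathcal E[\theta_t]-2\pi t^2\int(\psi-\psi_0)^2d\mu$ is convex with zero slope at $t=0$, which proves the inequality.

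A general $\theta$ is a limit, in $H^1$ and locally uniformly, of such profiles: interpolate to $\theta_0$ far away and restore $\mathcal N$ with a small multiple of a fixed bump. Fatou's lemma finishes the proof. ∎

**Proposition 2.** *The stationary droplet is unique. The operator $L_+=-\Delta+\cos2\theta_0-\omega\cos\theta_0$ has exactly one negative eigenvalue, its kernel is spanned by $\partial_1\theta_0$ and $\partial_2\theta_0$, and $\langle L_+^{-1}\sin\theta_0,\sin\theta_0\rangle<0$.*

*Proof.* Let $\theta_1$ be a second droplet with the same $\omega$, and dilate it to have the spin number of $\theta_0$. Dilation preserves both the Dirichlet integral and identity (7). Lemma 1 therefore gives $\int|\nabla\theta_1|^2\ge\int|\nabla\theta_0|^2$, with equality only if the dilated profile is $\theta_0$. Exchanging the two droplets shows that equality holds. By (6), the dilation is trivial.

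Next let $\eta\in C_c^\infty$ be radial and orthogonal to $\sin\theta_0$, and put $M_\eta(r)=\int_0^r\eta\sin\theta_0\,r'dr'$. Apply Lemma 1 to $\cos\theta=\cos\theta_0-t\eta\sin\theta_0$. At fixed $\mu$, the first variation of $\theta$ is $\eta-\theta_0'M_\eta/(r\rho)$. Letting $t\to0$ yields

$$\langle L_+\eta,\eta\rangle\ge\pi\int_0^M\sin^2(\theta_0/2)\Big(\eta-\frac{\theta_0'M_\eta}{r\rho}\Big)^2d\mu .$$

By density and Fatou's lemma, this holds for all radial $\eta\in H^1$ orthogonal to $\sin\theta_0$. If the right side vanishes, then $M_\eta'=M_\eta\rho'/\rho$. Since $M_\eta(0)=0<\rho(0)$, this forces $\eta=0$. So $L_+$ is strictly positive on that hyperplane.

The essential spectrum is $[1-\omega,\infty)$. In the first angular sector, $-\theta_0'>0$ is a zero mode and hence the ground state. The higher sectors are therefore positive, and the radial sector has a negative eigenvalue. Positivity on a hyperplane excludes a second nonpositive radial eigenvalue.

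Finally, that hyperplane is the $L_+$-orthogonal complement of $\sigma=L_+^{-1}\sin\theta_0$. If $\langle L_+\sigma,\sigma\rangle$ were zero, $\sigma$ would lie in it. If it were positive, $L_+$ would be positive on all radial functions. Both are impossible. ∎

## 3. Propagating Droplet: Problem Formulation and Main Results

The stability condition examined in [6] is

$$J=\partial_V\mathcal P\,\partial_\omega\mathcal N-\partial_V\mathcal N\,\partial_\omega\mathcal P<0 .$$

We call a droplet $m$ *orbitally stable* if there are $C,\delta_0>0$ such that every solution $\tilde m$ of (1) with $\delta=\|\tilde m(0)-m\|_{H^1}\le\delta_0$ satisfies

$$\inf_{\alpha,y}\|\tilde m(t)-R_\alpha m(\cdot-y)\|_{H^1}\le C\delta$$

throughout its interval of existence.

**Theorem A.** *For each $0<\omega<1$ there is exactly one stationary droplet, and $d\mathcal N/d\omega<0$. These droplets extend to a smooth family of nontopological droplets $m_{\omega,V}$ on an open neighborhood of the whole segment $\{0<\omega<1,\ V=0\}$. Every member has $J<0$ and is orbitally stable.*

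**Theorem B.** *Let $A>0$ with $J_0(A)\neq0$. There is $\omega_A>0$ such that, for $0<\omega<\omega_A$, the stationary droplet continues to a family $m_{\omega,V}$, $|V|\le A\omega^2$, smooth in $(\omega,V)$, with the following properties.*

*(a) Every member has degree zero and is orbitally stable. Up to factors $1+O(\omega)$,*

$$\mathcal N=\frac{2\pi}{\omega^2},\qquad\mathcal P=\frac{2\pi V}{\omega^3},\qquad J=-\frac{8\pi^2}{\omega^6}.$$

*(b) For each $j_n<A$ there is a smooth function $V_n(\omega)=j_n\omega^2(1-\omega+O(\omega^{3/2}))$ such that, for $0\le V\le A\omega^2$,*

$$\{x:\ m_{\omega,V}(x)=-e_3\}=\{(0,\pm d_n):\ V_n(\omega)\le V\}.$$

*The distance $d_n$ vanishes at $V=V_n$, increases strictly with $V$, and satisfies*

$$(1+\omega)\,d_n^2=(1+\omega)^2V^2/\omega^4-j_n^2+O(\omega^{3/2}).$$

*For $V>V_n$, the phase $\phi$ winds by $\pm2\pi$ around $(0,\pm d_n)$.*

In particular, on this range of speeds the droplet is nontopological exactly when $V<V_1(\omega)$. For every $n$ there are stable droplets with exactly $n$ vortex–antivortex pairs. The formulas in (a) confirm those derived formally in [9].

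### 3.1. The Hessian and continuation

The tangential linearization of $\mathcal F$ at a smooth map $m$ is a self-adjoint operator $\mathcal H$ on tangent fields, with quadratic form

$$Q(v)=\int\Big[|\nabla v|^2-v_3^2+\big(m_3^2-\omega m_3-|\nabla m|^2\big)|v|^2-V\,v\cdot(m\times\partial_1v)\Big].\tag{9}$$

We use the following condition, which persists under small perturbations.

**(S)** *$Q$ takes a negative value, and $Q(v)\ge c\|v\|_{H^1}^2$ on a closed subspace of codimension four, for some $c>0$.*

At a droplet, $\partial_1m$, $\partial_2m$ and $e_3\times m$ are independent elements of $\ker\mathcal H$. By min–max, (S) then implies that they span the kernel, that there is exactly one negative eigenvalue, and that the remaining spectrum is positive and bounded away from zero.

Call $m$ *symmetric* if it is even in $x_2$ and $m(-x_1,x_2)=\operatorname{diag}(1,-1,1)\,m(x)$. Equation (3) respects this class, and each of the three kernel elements is odd under one of the two reflections. So, by the implicit function theorem, a symmetric droplet satisfying (S) continues to a smooth symmetric family.

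This continuation is locally unique, up to translations and rotations $R_\alpha$, even among nonsymmetric maps. Indeed, a nearby droplet with the same parameters can be moved so that its tangential difference $v$ from $m$ is orthogonal to the kernel. Then $\|v\|_{H^2}\le C\|\mathcal Hv\|_{L^2}\le C\|v\|_{H^2}^2$, and $v=0$.

Differentiating (3) along the family gives

$$\mathcal H\,\partial_\omega m=\nabla\mathcal N=-\Pi_me_3,\qquad\mathcal H\,\partial_Vm=\nabla\mathcal P=m\times\partial_1m.\tag{10}$$

Thus $J$ is the Gram determinant of $\partial_\omega m$ and $\partial_Vm$ with respect to $Q$.

**Lemma 3.** *Suppose that a member $m$ of such a family satisfies (S) and $\partial_\omega\mathcal N<0$. Suppose also that $m=Oe_3$, where $O:\mathbb R^2\to SO(3)$ and $O-I\in H^k$ for all $k$. Then $m$ is orbitally stable.*

The proof is in the Appendix.

### 3.2. Small propagation speed: proof of Theorem A

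At a stationary droplet, $\mathcal H=\operatorname{diag}(L_+,L_-)$ with $L_-=-\Delta-\theta_0'^2+\cos\theta_0(\cos\theta_0-\omega)$. Since $L_-\sin\theta_0=0$ and $\sin\theta_0>0$, the operator $L_-$ is nonnegative with a simple kernel. With Proposition 2 this gives (S), and hence a local family.

At $V=0$, the members of this family are radial with $m_2=0$, because the implicit function theorem also applies in that smaller class. Their angle is positive on a large disc by continuity, and outside it by the maximum principle for (6). They are therefore the stationary droplets. By uniqueness, the local families fit together.

At $V=0$, equation (10) gives $\partial_V\mathcal N=0$ and

$$\partial_\omega\mathcal N=\langle L_+^{-1}\sin\theta_0,\sin\theta_0\rangle<0,\qquad\partial_V\mathcal P=\langle L_-^{-1}\partial_1\theta_0,\partial_1\theta_0\rangle>0 .$$

So $J<0$. These inequalities, condition (S), and the omission of $-e_3$ all persist for small $V$. Lemma 3 applies, with $O$ the shortest rotation from $e_3$ to $m$. ∎

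## 4. Propagating Droplet: Low-Frequency Asymptotics

Set $\varepsilon=\omega$, $a=V/\omega^2$ and $r=\varepsilon^{-1}+s$. In Sections 4 and 5, $|a|\le A$, $\varepsilon$ is small, and constants depend only on $A$. In these variables

$$\Delta=\partial_s^2+\frac{\varepsilon\,\partial_s}{1+\varepsilon s}+\frac{\varepsilon^2\partial_\varphi^2}{(1+\varepsilon s)^2},\qquad\partial_1=\cos\varphi\,\partial_s-\frac{\varepsilon\sin\varphi}{1+\varepsilon s}\,\partial_\varphi .$$

### 4.1. Expansion at the wall

We solve $\mathcal G(Z)=0$ in powers of $\varepsilon$, starting from the leading term found in [9]:

$$Z=s+Z_0(\varphi)+\varepsilon Z_1(\varphi)+\sum_{k\ge2}\varepsilon^kZ_k(s,\varphi),\qquad Z_0=ia\cos\varphi .$$

The coefficients are required to be smooth in $(s,\varphi,a)$, with all derivatives polynomially bounded in $s$. They must also be symmetric, that is, even in $\varphi$ and conjugated by $\varphi\mapsto\pi-\varphi$.

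Let $\mathcal L=\partial_s^2-2\tanh s\,\partial_s$ and $\langle F\rangle=\frac12\int F\operatorname{sech}^2s\,ds$. If $\langle F\rangle=0$, then $\mathcal LU=F$ is solved in this class by $\partial_sU=\cosh^2s\int_{-\infty}^sF\operatorname{sech}^2$.

The terms of order $1$ and $\varepsilon$ in $\mathcal G$ vanish. At order $\varepsilon^2$ we find $\mathcal LZ_2=s+Z_0'^2\tanh s$. Therefore

$$\partial_sZ_2=\Lambda(s)-\tfrac12Z_0'^2,\qquad\Lambda(s)=\cosh^2s\int_{-\infty}^st\operatorname{sech}^2t\,dt,$$

and $\nabla Z\cdot\nabla Z-1=2\varepsilon^2\Lambda+O(\varepsilon^3)$. Integration by parts gives

$$\langle\Lambda\operatorname{sech}^2s\rangle=-\tfrac12,\qquad\langle\Lambda\rangle=-\langle s^2\rangle,\qquad\langle s\tanh s\rangle=\tfrac12.\tag{11}$$

For $k\ge1$, put $g_k=\langle Z_k\rangle$. The equation at order $\varepsilon^{k+2}$ is

$$\mathcal LZ_{k+2}+g_k''-2\tanh s\,Z_0'g_k'-2\Lambda\operatorname{sech}^2s\,\operatorname{Re}g_k=F_k,$$

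where $F_k$ depends only on $a$, on $g_1,\dots,g_{k-1}$, and on $\partial_sZ_2,\dots,\partial_sZ_{k+1}$. By (11), the solvability condition is

$$g_k''+\operatorname{Re}g_k=\langle F_k\rangle .$$

A symmetric function has only the modes $\cos2j\varphi$ in its real part and $\cos(2j+1)\varphi$ in its imaginary part. On these modes the left side is invertible. So $g_k$ and then $\partial_sZ_{k+2}$ are determined, and the induction continues to all orders.

For $k=1$ we have $F_1=-s^2-\partial_sZ_2+2sZ_0''-(2s\tanh s+1)Z_0'^2$. Hence $\langle F_1\rangle=\frac32a^2\sin^2\varphi$, and

$$Z_1=a^2\left(1-\tfrac12\sin^2\varphi\right).\tag{12}$$

Let $Z_{\rm ap}$ be the series truncated after $k=10$, and put $\ell=(\log\varepsilon)^2$. Define $m_{\rm ap}$ by the angles

$$\begin{aligned}\theta_{\rm ap}&=2\chi(s/\ell)\arctan e^{-\operatorname{Re}Z_{\rm ap}}+\pi\,(1-\chi(s/\ell))\,\mathbf 1_{s<0},\\ \phi_{\rm ap}&=-a\,\chi(4\varepsilon s)\cos\varphi-\chi(s/\ell)\operatorname{Im}(Z_{\rm ap}-Z_0).\end{aligned}$$

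These angles are smooth on $\mathbb R^2$. They define a global frame $(e_\theta,e_\phi,m_{\rm ap})$ that equals $I$ for large $r$ and has uniformly bounded derivatives. Moreover,

$$\nabla\phi_{\rm ap}=O(\varepsilon),\qquad\theta_{\rm ap}=2\arctan e^{-s}+O(\varepsilon e^{-|s|/2}),$$

with the same bounds for first derivatives in $s$ and $\varphi$ of the second remainder. Since $e^{-\ell}$ is smaller than every power of $\varepsilon$, equation (4) gives

$$\|\mathcal F(m_{\rm ap})\|_{H^2}+\|\partial_a\mathcal F(m_{\rm ap})\|_{H^2}\le C\varepsilon^{10}.\tag{13}$$

### 4.2. The Hessian at the approximate droplet

Write tangent fields in this frame as complex functions $\xi$, and let $f=\sin\theta_{\rm ap}$. Decompose

$$\xi=f\,g(\varphi)+\xi^\perp,\qquad\int_0^\infty f\,\xi^\perp\,\frac{dr}{r}=0\quad\text{on every ray}.$$

Define

$$\|\xi\|_\ast^2=\varepsilon\|g\|_{H^1(\mathbb S^1)}^2+\|\xi^\perp\|_{H^1}^2,\qquad Q_0(g)=\int_0^{2\pi}\left(|g'|^2-(\operatorname{Re}g)^2\right)d\varphi .$$

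Note that $\|\xi\|_{H^1}\le C\varepsilon^{-1}\|\xi\|_\ast$.

**Lemma 4.** *At $m_{\rm ap}$ we have $Q(\xi^\perp)\ge c\|\xi^\perp\|_{H^1}^2$, and the associated bilinear forms satisfy*

$$Q(\xi,\tilde\xi)=2\varepsilon\,Q_0(g,\tilde g)+Q(\xi^\perp,\tilde\xi^\perp)+O(\varepsilon)\|\xi\|_\ast\|\tilde\xi\|_\ast .\tag{14}$$

*Proof.* Expressed in the frame, (9) becomes

$$Q(\xi)=\int\left(|\nabla\xi|^2+(1-2\operatorname{sech}^2s)|\xi|^2\right)+O(\varepsilon)\|\xi\|_{H^1}^2 .\tag{15}$$

On each ray, localize with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|s|\le2\ell$ and $\chi_1=0$ for $|s|\ge3\ell$. The localization error is $O(\ell^{-2})\|\xi^\perp\|_{L^2}^2$. On the support of $\chi_2$, the potential is $1-o(1)$. On the support of $\chi_1$ we have $\varepsilon r=1+o(1)$, and $\chi_1\xi^\perp$ is orthogonal to $f/(\varepsilon r)$, which tends to $\operatorname{sech}s$ in $L^2(ds)$.

The operator $-\partial_s^2+1-2\operatorname{sech}^2s$ has spectrum $\{0\}\cup[1,\infty)$, with kernel spanned by $\operatorname{sech}s$. It follows that $Q(\xi^\perp)\ge\frac12\|\xi^\perp\|_{L^2}^2-o(1)\|\nabla\xi^\perp\|_{L^2}^2$. Adding a small multiple of (15) gives the first claim.

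For smooth $g$, linearizing (4) yields

$$\mathcal H(fg)=-f\Big[\frac{g''}{r^2}-2\varepsilon^2\tanh s\,Z_0'g'-2\varepsilon^2\Lambda\operatorname{sech}^2s\,\operatorname{Re}g\Big]+O(\varepsilon^3e^{-|s|/2})(|g|+|g'|).\tag{16}$$

This also holds in the cutoff region, where $f$ and its derivatives are $O(e^{-|s|})$.

Pair (16) with $\tilde\xi^\perp$. The term containing $g''$ vanishes exactly, by the definition of the decomposition. The other terms have $L^2$ norm $O(\varepsilon^{3/2})\|g\|_{H^1}$, as (14) requires.

Now pair (16) with $f\tilde g$. In the first term, integrate by parts in $\varphi$ and use $\int f^2dr/r=2\varepsilon+O(\varepsilon^2)$ in $C^1(\mathbb S^1)$. The second term is odd in $s$ to leading order. The third is evaluated by (11). The total is $2\varepsilon Q_0(g,\tilde g)+O(\varepsilon^2)\|g\|_{H^1}\|\tilde g\|_{H^1}$. Density gives (14). ∎

If $\xi$ is symmetric, so is $g$, and the mean $g_0$ of $g$ is real. The restriction on Fourier modes gives

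$$Q_0(g,g-2g_0)=Q_0(g-g_0)+2\pi g_0^2\ge c\|g\|_{H^1}^2 .$$

Taking $\tilde\xi=\xi-2fg_0$ in (14), we obtain for symmetric fields

$$\|\xi\|_\ast\le C\sup_{\|\tilde\xi\|_\ast\le1}Q(\xi,\tilde\xi).\tag{17}$$

Hence $\|\xi\|_{L^2}\le C\varepsilon^{-2}\|\mathcal H\xi\|_{L^2}$. Being self-adjoint, $\mathcal H$ is invertible on the symmetric class. Elliptic regularity gives $\|\mathcal H^{-1}\|_{H^2\to H^4}\le C\varepsilon^{-2}$ there.

### 4.3. The exact droplet

Seek $m=\sqrt{1-|v|^2}\,m_{\rm ap}+v$, with $v$ the tangent field represented by a symmetric $\xi$. For small $v$, equation (3) is equivalent to $\Pi_{m_{\rm ap}}\mathcal F(m)=0$, that is,

$$\mathcal F(m_{\rm ap})+\mathcal H\xi+\mathcal R(\xi)=0.$$

Here $\mathcal R:H^4\to H^2$ is smooth near zero and vanishes to second order, uniformly in $\varepsilon$ and $a$.

By (13), the contraction principle gives a unique solution in a ball of radius $c\varepsilon^2$, and $\|\xi\|_{H^4}\le C\varepsilon^8$. It depends smoothly on $(\omega,V)$, and is a droplet by elliptic regularity. Differentiating the equation in $a$ costs one more factor $\varepsilon^{-2}$, so

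$$\|m-m_{\rm ap}\|_{C^2}+\|\partial_a(m-m_{\rm ap})\|_{C^2}\le C\varepsilon^6.\tag{18}$$

The degree is zero because $q$ is odd in $x_2$.

When $a=0$, the construction preserves real radial functions. The maximum principle for (6), applied to $\theta$ outside the wall and to $\pi-\theta$ inside it, gives $0<\theta<\pi$. So $m_{\omega,0}$ is the stationary droplet.

### 4.4. Droplet stability: proof of Theorem B(a)

Carry the frame from $m_{\rm ap}$ to $m$ by the shortest rotation. By (18), the form $Q$ changes by $O(\varepsilon^4)\|\xi\|_\ast\|\tilde\xi\|_\ast$. So Lemma 4 and (17) hold at $m$.

The form $Q_0$ is negative at $g=1$. It is coercive when $\operatorname{Re}g\perp1,\cos\varphi,\sin\varphi$ and $\operatorname{Im}g\perp1$. These are four conditions, so (S) holds.

In the frame, $\nabla\mathcal N=f$ and $\nabla\mathcal P=-if\cos\varphi$, up to errors $O(\varepsilon^{1/2})$ in $L^2$. Consequently,

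$$\begin{aligned}\langle\nabla\mathcal N,\tilde\xi\rangle&=\frac2\varepsilon\int\operatorname{Re}\tilde g\,d\varphi+O(\varepsilon^{-1/2})\|\tilde\xi\|_\ast,\\ \langle\nabla\mathcal P,\tilde\xi\rangle&=-\frac2\varepsilon\int\cos\varphi\operatorname{Im}\tilde g\,d\varphi+O(\varepsilon^{-1/2})\|\tilde\xi\|_\ast .\end{aligned}$$

By (10), (14) and (17),

$$\|\partial_\omega m+\varepsilon^{-2}f\|_\ast+\|\partial_Vm+i\varepsilon^{-2}f\cos\varphi\|_\ast\le C\varepsilon^{-1/2}.$$

The leading terms have norm of order $\varepsilon^{-3/2}$, so (14) gives

$$\partial_\omega\mathcal N=-\frac{4\pi}{\varepsilon^3}+O(\varepsilon^{-2}),\qquad\partial_V\mathcal P=\frac{2\pi}{\varepsilon^3}+O(\varepsilon^{-2}),\qquad\partial_V\mathcal N=\partial_\omega\mathcal P=O(\varepsilon^{-2}).$$

This gives $J$, and it gives $\mathcal P$ by integration from $V=0$. The value of $\mathcal N$ is read off from $\theta_{\rm ap}$. Lemma 3, with $O$ the transported frame, proves orbital stability. ∎

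## 5. Propagating Droplet: Structure of the Core

Near the center, $z$ is exponentially small, so (18) does not locate its zeros. We use (18) only to supply boundary data just inside the wall, and then solve (5) in a weighted norm.

### 5.1. The core profile

Let $G(\Xi)=I_0(\sqrt\Xi)$, where $I_0$ is the modified Bessel function. The function $G$ is entire, and its zeros are the simple zeros $\Xi=-j_n^2$ [24]. Define

$$B_b(X)=G\big((X_1+ib)^2+X_2^2\big)=\frac1{2\pi}\int_0^{2\pi}e^{(X_1+ib)\cos t+X_2\sin t}\,dt .$$

Then $\Delta B_b=B_b$. The expansion $I_0(\zeta)=e^\zeta(2\pi\zeta)^{-1/2}(1+1/(8\zeta)+O(\zeta^{-2}))$ gives, as $|X|\to\infty$,

$$\frac{B_b(X)}{I_0(|X|)}=\exp\Big(ib\cos\varphi-\frac{ib\cos\varphi+b^2\sin^2\varphi}{2|X|}\Big)+O(|X|^{-2}).\tag{19}$$

This is uniform for bounded complex $b$, so it can be differentiated in $b$.

Set $\kappa=\sqrt{1+\varepsilon}$, $b=(1+\varepsilon)a$ and $r_0=\varepsilon^{-1}+2\log\varepsilon$. On the disc $D=\{r\le r_0\}$, define

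$$Y=\varepsilon^{-2}e^{-\varepsilon a^2}I_0(\kappa r_0)\,e^{iVx_1/2}z .$$

**Proposition 5.** *On $D$,*

$$|\partial_a^j\big(Y(x)-B_b(\kappa x)\big)|\le C\varepsilon^{3/2}I_0(\kappa r),\qquad j=0,1 .$$

*On each fixed disc, the same two differences are $O(\varepsilon^{3/2})$ in $C^2$.*

*Proof.* On $\partial D$ we have $e^s=\varepsilon^2$. By (12) and (18),

$$\frac{Y}{I_0(\kappa r_0)}=\exp\Big(ia\big(1+\tfrac\varepsilon2\big)\cos\varphi-\tfrac\varepsilon2a^2\sin^2\varphi\Big)+O(\varepsilon^{3/2}).$$

Since $1/(\kappa r_0)=\varepsilon+O(\varepsilon^{3/2})$, this agrees with (19) for our choice of $b$. Both expansions may be differentiated once in $a$. So the estimate holds on $\partial D$.

By (18), the functions $z$, $\partial_az$ and their gradients are $O(\varepsilon^2)$ on $D$. Equation (5) becomes

$$(\Delta-\kappa^2)Y=F:=-\frac{V^2}4Y+\frac{2e^{iVx_1}\bar Y\,\nabla z\cdot\nabla z-2|z|^2Y}{1+|z|^2},$$

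and therefore

$$|F|\le C\varepsilon^4|Y|,\qquad|\partial_aF|\le C\varepsilon^4(|Y|+|\partial_aY|).$$

Write $\|U\|=\sup_D|U|/I_0(\kappa r)$. We claim that

$$\|U\|\le\frac{\sup_{\partial D}|U|}{I_0(\kappa r_0)}+r_0\,\|(\Delta-\kappa^2)U\|.\tag{20}$$

Indeed, $(\Delta-\kappa^2)(rI_1(\kappa r))=2\kappa I_0(\kappa r)$ and $0\le I_1\le I_0$. Let $\alpha$ be the first term on the right of (20), and let $\beta=\|(\Delta-\kappa^2)U\|/(2\kappa)$. By the maximum principle, $(\alpha+\beta r_0)I_0(\kappa r)-\beta rI_1(\kappa r)$ dominates $\operatorname{Re}(e^{it}U)$ for every real $t$. This proves (20).

Since $r_0\varepsilon^4\le\varepsilon^3$, applying (20) to $Y$ and $\partial_aY$ gives $\|Y\|+\|\partial_aY\|\le C$. Applying it to the two differences then gives the stated bound. On fixed discs, interior $W^{2,p}$ estimates followed by Schauder estimates give the $C^2$ bound. ∎

### 5.2. Vortex pairs: proof of Theorem B(b)

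Outside $D$ we have $|m_{\rm ap}+e_3|\ge c\varepsilon^2$, so $m\ne-e_3$ by (18). By (19), there is $L=L(A)$ such that $|B_b(\kappa x)|\ge\frac12I_0(\kappa r)$ for $r\ge L$. Proposition 5 then excludes zeros of $Y$ for $L\le r\le r_0$. We may take $L>A+1$.

For $0\le a\le A$, the equation $(x_1+ia)^2+x_2^2=-j_n^2$ holds exactly on the curve

$$\Gamma_n=\{(x,a):\ x_1=0,\ x_2^2=a^2-j_n^2\}.$$

Only those $n$ with $j_n<A$ occur, and their curves are compact and disjoint. Since $Y\to B_a$ uniformly for $r\le L$, all zeros of $Y$ lie in arbitrarily small neighborhoods of these curves when $\varepsilon$ is small.

On $\Gamma_n$ we have $\partial_1\operatorname{Im}B_a=2aG'(-j_n^2)\ne0$. So $\partial_1\operatorname{Im}Y\ne0$ nearby. By symmetry, $\operatorname{Im}Y$ is odd in $x_1$. Hence every zero of $Y$ lies on the axis $x_1=0$.

On this axis, $Y$ is real and even in $x_2$. Write it as $W(t,a)$ with $t=x_2^2$. Then $\partial_tW=\frac12\int_0^1\partial_2^2Y(0,\tau x_2)\,d\tau$, so Proposition 5 gives

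$$W(t,a)=G(\kappa^2t-b^2)+O(\varepsilon^{3/2})\quad\text{in }C^1,\ \text{up to }t=0 .$$

Near $\Gamma_n$, the derivatives $\partial_tW$ and $\partial_aW$ are nonzero and have opposite signs. The zero set there is therefore a single strictly increasing graph $a=a_n(t)$, $t\ge0$, along which

$$(1+\varepsilon)^2a_n(t)^2=j_n^2+(1+\varepsilon)t+O(\varepsilon^{3/2}).$$

Put $V_n=\omega^2a_n(0)$, and define $d_n$ by $a_n(d_n^2)=V/\omega^2$. This gives the stated zero set and both expansions. The function $V_n$ is smooth by the implicit function theorem, because $\partial_aW\ne0$.

At a zero, $\partial_1Y$ is imaginary and $\partial_2Y$ is real. Hence

$$\det DY=-2x_2\,\partial_tW\,\partial_1\operatorname{Im}Y=-x_2\big(4aG'(-j_n^2)^2+o(1)\big).$$

So $z$ has index $\mp1$ at $(0,\pm d_n)$ when $d_n>0$. Since $\phi=-\arg z$, the winding of $\phi$ there is $\pm2\pi$. ∎

## 6. Discussion

Proposition 5 accounts for central phase gradients of the kind reported in [6]. We have $B_a(0)=J_0(a)$ and $\partial_1B_a(0)=iJ_1(a)$. So, as $\omega\to0$ with $a=V/\omega^2$ fixed and $J_0(a)\neq0$,

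$$\partial_1\phi(0)\to-\frac{J_1(a)}{J_0(a)} .$$

At $V=V_1$, the stereographic unknown $1/z$ used in [6] develops a pole. The magnetization, however, depends smoothly on $V$, and $\mathcal H$ gains no new kernel. The singularity belongs to the coordinate. The vortices themselves sit in a region where $m$ is exponentially close to $-e_3$, so they carry very little of the density $q$. Orbital stability in $H^1$ controls the droplet, and does not assert that a perturbation preserves these zeros.

The results have three further limits.

- They do not prove $J<0$ on the entire range $1-\omega-V^2/4>0$, and the threshold $\omega_A$ is not explicit.
- Theorem B concerns the branch continued in $V$ from the stationary droplet, which is how the droplets of [6] were computed. It does not exclude nontopological solutions on other branches.
- Stability is asserted for as long as a smooth solution exists. Global regularity for (1) is not addressed.

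## 7. Conclusions

A convex formulation of the radial energy proves uniqueness, the slope condition and orbital stability for stationary droplets of every frequency, and stability passes to their slowly moving continuations. At low frequency, the stable branch leaves the nontopological class at $V\approx2.405\,\omega^2$. It then gains one vortex–antivortex pair near each further zero of $J_0(V/\omega^2)$. Following these transition curves to moderate frequencies remains open.

## Appendix: Proof of Lemma 3

Closeness in $H^1$ does not imply uniform closeness, so the expansion of $\mathcal P$ needs care. Write a nearby map as $\tilde m=On$, where $n=e_3+\eta$, $\eta\in H^2$, and $\delta=\|\eta\|_{H^1}$ is small. Then $\eta_3=-|\eta|^2/2$. Put $v=O(\eta_1,\eta_2,0)$.

*Momentum of $n$.* The image of $n$ has area at most $\delta^2/2$. So the set $\Sigma$ of omitted points in the southern hemisphere has area at least $\pi$. For $p\in\Sigma$, the form

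$$\alpha_p=-\frac{p\cdot(y\times dy)}{1-p\cdot y}$$

is a primitive of the area form on $\mathbb S^2\setminus\{p\}$, and $|\alpha_p|\le2/|y-p|$.

Let $\alpha_0=\frac12(y_1dy_2-y_2dy_1)$. Since $d(\alpha_p-\alpha_0)$ vanishes at $e_3$, the first-order Taylor polynomial of $\alpha_p-\alpha_0$ there, in the coordinates $y_1,y_2$, is exact. Subtracting it leaves a form $\beta_p$ with

$$|\beta_p(y)|\le C\,\frac{|y-e_3|^2}{|y-p|},$$

and $\alpha_0+\beta_p$ is still a primitive of the area form. Its pullback by $n$ is integrable, so $\mathcal P[n]=-\int n^\ast(\alpha_0+\beta_p)(\partial_1)\,dx$. Average this identity over $p\in\Sigma$. Because $|y-p|^{-1}$ is integrable on the sphere and $\int|\eta|^2|\nabla\eta|\le C\delta^3$,

$$\mathcal P[n]=-\frac12\int(\eta_1\partial_1\eta_2-\eta_2\partial_1\eta_1)+O(\delta^3).$$

*Change of frame.* Define $\Omega$ by $O^T\partial_1O=\Omega\times$. Contract $n$ to $e_3$ along straight lines in the stereographic projection from a point of $\Sigma$. This shows that $\tilde m$ has degree zero. Integrating (2) along the contraction gives

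$$\mathcal P[On]=\mathcal P[m]+\mathcal P[n]+\int\Omega\cdot\eta .$$

*Expansion of $\mathcal D$.* The functionals $\mathcal E[On]$ and $\mathcal N[On]$ are polynomials of degree at most two in $\eta$ and $\nabla\eta$, with smooth bounded coefficients. The only term with two derivatives of $\eta$ is $\frac12|\nabla\eta|^2$. In the other terms, integrate by parts to remove derivatives from $\eta_3$, and substitute $\eta_3=-\frac12(\eta_1^2+\eta_2^2)-\frac12\eta_3^2$. This gives

$$\begin{aligned}\mathcal D[\tilde m]-\mathcal D[m]&=\tfrac12Q(v)+\tfrac12\|\nabla\eta_3\|_{L^2}^2+O(\delta^3),\\ \mathcal N[\tilde m]-\mathcal N[m]&=\langle\nabla\mathcal N,v\rangle+O(\delta^2).\end{aligned}\tag{21}$$

The linear and quadratic parts in $v$ are identified by comparison with the Taylor expansion at small smooth $v$, using $\mathcal F(m)=0$.

*Lyapunov functional.* By (S), the form $Q$ is nondegenerate of index one on $(\ker\mathcal H)^\perp$. By (10), $Q(\partial_\omega m)=\partial_\omega\mathcal N<0$, and $Q$-orthogonality to $\partial_\omega m$ means $\langle\nabla\mathcal N,v\rangle=0$. So, for large $K$,

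$$Q(v)+2K\langle\nabla\mathcal N,v\rangle^2\ge c\|v\|_{H^1}^2\qquad\text{on }(\ker\mathcal H)^\perp .$$

By the implicit function theorem, any map near the orbit of $m$ can be translated and rotated so that $v\perp\ker\mathcal H$. Then (21) shows that the conserved, invariant quantity

$$\mathcal D[\tilde m]-\mathcal D[m]+K\big(\mathcal N[\tilde m]-\mathcal N[m]\big)^2$$

is bounded above and below by positive multiples of the squared $H^1$ distance to the orbit, while that distance is small. Continuity in time completes the proof. ∎
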